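\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mo}{m_{\varnothing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Optimal Certification of Costly Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller covertly acquires costly evidence and cares only about the market price. We determine how informative that price can be when a certifier may charge any flat fee and grade the evidence in any way. No classification into intervals sustains more than three prices. In contrast, randomly withholding results, bad ones more often than good ones, drives every equilibrium to full revelation as the cost $\kappa$ of evidence vanishes. For costs that depend on posterior means, we solve for the optimal rule: among monotone rules for every $\kappa$, and among all rules below an explicit threshold. The least attainable pricing error is of order $\kappa$ for these costs and of order $\sqrt{\kappa}$ for entropy costs. We find both constants.
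\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D82; D83; G14

\newpage

\section{Introduction}

This paper asks how much a market can learn from a seller who must pay for her own evidence. A sender privately chooses a costly experiment about the value of an asset. She may take the result to a certifier, who verifies it and issues a grade. A receiver, the market, then prices the asset. We look for the fee and the grading rule that make the price most accurate.

The difficulty is an old one. If the price reflects everything the seller has found, its expectation does not depend on her experiment, so she has no reason to pay for one. This is why mandatory disclosure can discourage product testing \citep{mp,shavell}, and it is the seller's version of the paradox of \cite{gs}. \cite{wz} show how severe the problem is when learning is flexible. In their model the certifier publishes exactly what it verifies. Free certification yields no information. A positive fee yields at most a pass-fail test, and as evidence becomes cheap, play converges to the worst equilibrium of the game with free evidence. They close by asking how a certifier would use its fee and other instruments, such as coarse classifications.

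We allow every flat fee and every grading rule, random or not. A certifier that maximizes profit and selects the equilibrium turns out to induce no learning (Proposition \ref{overt}). The substantial question is what the same instruments can do for the market. We give three answers.

First, classifications accomplish little, and a small amount of randomness accomplishes nearly everything. Whatever the cost function, no fee and no classification into intervals sustains more than three prices (Proposition \ref{three}). Now suppose that certification is free and that the certifier publishes the posterior mean $x$, except that with probability $\eta(1-x)$ it announces ``no opinion.'' If the market values that announcement at $\alpha$, the sender expects
\[x+\eta(1-x)(\alpha-x)=\eta x^2+\text{an affine function of }x.\]
Whatever $\alpha$ is, she therefore acts as if she bore a share $\eta$ of the squared error in her own estimate. If $\eta$ shrinks slowly as evidence becomes cheap, \emph{every} equilibrium converges to full revelation (Theorem \ref{universal}). The rule depends on neither the prior nor the shape of the cost function.

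Second, rules of this kind are optimal. For any cost function, whatever accuracy is attained in an equilibrium in which better evidence never hurts the sender is also attained by a fee and a decreasing probability of withholding (Theorem \ref{canonical}). These two instruments resemble the two classical frictions of disclosure theory, the disclosure cost of \cite{verrecchia} and the missing evidence of \cite{dye}. For the posterior-mean costs of \cite{wz}, we obtain the optimal withholding probability in closed form (Theorem \ref{main}). When evidence is cheap, the optimal fee is positive, and the sender learns the state exactly except in two tails (Proposition \ref{shape}).

Third, we measure the Grossman--Stiglitz tension exactly. Let $L^*(\kappa)$ be the least mean squared pricing error over all rules and equilibria when the cost of evidence is scaled by $\kappa$. Let $f$ be the prior density. There is an explicit function $\lambda$, determined by the prior, such that as $\kappa\downarrow0$,
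\[L^*(\kappa)\sim\kappa\int_0^1c''\lambda\quad\text{for the posterior-mean cost }c,\qquad L^*(\kappa)\sim2\sqrt{\kappa}\int_0^1\sqrt{f\lambda}\quad\text{for the entropy cost}\]
(Theorem \ref{rates}). Both formulas come from one inequality. The sender learns only if her payoff is convex in her evidence. Among senders who pay the fee, convexity can come only from mispricing, and each unit of curvature at the point $t$ adds at least about $\lambda(t)$ to the market's error.

Section \ref{model} presents the model and Section \ref{bench} treats classifications. Section \ref{analysis} solves the design problem, Section \ref{cheap} lets costs vanish, and Section \ref{discussion} discusses the scope of the results. Appendix \ref{eqdef} defines equilibrium, and Appendix \ref{proofs} collects the proofs.

\subsection{Related Work}

The closest paper is \cite{wz}. We keep their preferences, timing and notion of verifiable evidence. We allow general costs, drop log-concavity of the prior, and optimize over the institution that they hold fixed. The gap they find between cheap and free information, which parallels \cite{rrs}, survives every classification but disappears under optimal certification. \cite{wzmed} add a mediator to a disclosure game with an exogenously informed sender. They show that, with type-independent preferences, every obedient outcome is attainable when each type can prove its identity. Our constraints arise because the evidence must first be bought.

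\cite{dgp} show that imperfect enforcement of a disclosure mandate can be optimal because strict enforcement crowds out search. \cite{wyz} find the mandate that maximizes market information when a firm searches for conclusive evidence. Here both the experiment and the grading rule are unrestricted. \cite{dks} and \cite{shishkin} study the choice of test under a given friction, and \cite{bdl} show that the option to conceal encourages risk taking. One step in our proof of Theorem \ref{rates} adapts the minimum principle of \cite{dks}. \cite{lizzeri}, \cite{ahls} and \cite{hls} study certifiers that maximize revenue. In \cite{hr}, coarse grades inform the market by raising participation.

Our certifier also solves a rating problem with moral hazard. From \cite{ss} we take the use of interim expected prices and the monotonicity restriction in Theorem \ref{canonical}; see also \cite{ds}. Their agent chooses finite-dimensional effort, and their optimal ratings are deterministic monotone partitions. Our agent chooses an experiment, and such partitions leave her nearly uninformative. Rewarding an agent with her cost function plus an affine term is familiar from contracting on verifiable posteriors \citep{rs,yoder}. In our problem that reward has to be built from prices that obey Bayes' rule. We verify the sender's optimality with price functions in the manner of \cite{dm}.

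\section{The Model}\label{model}

The state $\theta\in[0,1]$ has distribution $F$, mean $\mu$, and a density $f$ that is continuous and strictly positive on $[0,1]$. The sender (she) chooses an experiment. Her evidence is the resulting posterior mean $x$, whose distribution $G$ can be any element of $\M(F)$, the set of mean-preserving contractions of $F$. The receiver (he) has quadratic loss, so he sets a price $p$ equal to his expectation of $\theta$.

Acquiring $G$ costs $\kappa C(G)$, where $\kappa>0$. The function $C\colon\M(F)\to[0,\infty]$ is weakly lower semicontinuous, finite on distributions with finite support, and zero at the point mass $\delta_\mu$. It is strictly monotone: if $C(G)<\infty$, then $C(G')<C(G)$ for every $G'\in\M(G)\setminus\{G\}$. We have two leading cases.
\begin{enumerate}[noitemsep]
\item \textbf{Posterior-mean costs.} $C(G)=\int c\,dG-c(\mu)$, where $c\in C^2[0,1]$ is strictly convex. Apart from smoothness at the endpoints, this is the specification of \cite{wz}.
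\item \textbf{The entropy cost} \citep{sims}. $C(G)$ is the least mutual information $I(\theta;x)$ among joint laws with $\theta\sim F$, $x\sim G$ and $\E[\theta|x]=x$.\footnote{Compactness of the set of joint laws and lower semicontinuity of $I$ imply that the minimum exists and that $C$ is lower semicontinuous. Strict monotonicity holds because a garbling that preserves a finite mutual information preserves the posterior.}
\end{enumerate}

A \textbf{rule} consists of a fee $\gamma\ge0$ and a grading kernel $\sigma\colon[0,1]\to\Delta(M)$. The message space $M$ is arbitrary and contains the null message $\mo$. The certifier publicly commits to a rule, and then:
\begin{enumerate}[noitemsep]
\item The sender covertly chooses $G$ and observes $x$.
\item She decides whether to apply. If she applies, she pays $\gamma$, and a message is drawn from $\sigma(\cdot|x)$. Otherwise the message is $\mo$.
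\item The receiver sees the message and sets the price. The sender receives the price, less any fee and her cost of evidence.
\end{enumerate}
\cite{wz} study the rule that always publishes $x$.\footnote{Nothing changes if the sender can suppress a grade after seeing it. A rule can do the suppressing for her, and in the equilibria we construct no grade is priced below $\mo$.}

Fix an equilibrium, as defined in Appendix \ref{eqdef}. Write $p_0$ for the price after $\mo$ and $w(x)$ for the expected price of an applicant with evidence $x$. The sender's interim payoff is
\[u(x)=\max\{p_0,\,w(x)-\gamma\},\]
and $G$ maximizes $\int u\,dG-\kappa C(G)$. The equilibrium is \textbf{monotone} if $u$ is nondecreasing, as it would have to be if the sender could understate her evidence. The receiver's \textbf{loss} is
\[\E(\theta-p)^2=D(G)+\E(x-p)^2,\qquad\text{where}\quad D(G)\coloneqq\int\theta^2\,dF-\int x^2\,dG.\]
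The first term measures what the sender fails to learn. The second, which we call \textbf{mispricing}, measures what she learns and the market does not. Let $L^*(\kappa)$ be the infimum of the loss over all equilibria of all rules.

\section{Classification Benchmark}\label{bench}

A rule is a \textbf{classification} if it is deterministic and each message other than $\mo$ is assigned to an interval of evidence, possibly a single point. Full disclosure, minimum standards, letter grades and censorship of the tails are all classifications.

\begin{proposition}\label{three}
For any cost and any fee, an equilibrium of a classification has at most three prices on the path of play.
\end{proposition}

The sender does not pay to distinguish between results that earn the same grade. Each grade therefore identifies her evidence and is priced correctly. But then she is indifferent between an intermediate grade and a fair lottery over a higher and a lower one, and the lottery is more costly to produce. Only two grades and the null message survive.

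The loss under classifications thus stays bounded away from zero as $\kappa\downarrow0$. With a uniform prior it is at least $1/108$, the error of the best three-point approximation to $\theta$.

\section{Main Analysis}\label{analysis}

\subsection{The Price of Incentives}

The sender can always pool her results, so in any equilibrium $u$ is convex on a set of full $G$-measure. With posterior-mean costs, so is $u-\kappa c$ (Lemma \ref{convex}). We first bound the mispricing that this convexity requires.

For a finite measure $H$ on $[0,b]$ and a continuous function $\psi$, define
\begin{equation}\label{Lambda}
a=\frac{\int x(b-x)\,dH}{\int(b-x)\,dH},\qquad\Lambda_{H,b}(\psi)=\int(a-x)\bigl(\psi(x)-\psi(b)\bigr)\,dH,
\end{equation}
with $a=b$ if $H$ has no mass below $b$. Since $\int(a-x)(b-x)\,dH=0$, Taylor's formula at $b$ gives, for $\psi\in C^2$,
\begin{equation}\label{kernel}
\Lambda_{H,b}(\psi)=\int_0^b\psi''(t)\lambda_{H,b}(t)\,dt,\qquad\lambda_{H,b}(t)\coloneqq\int(a-x)(t-x)^+\,dH(x).
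\end{equation}
For $t\le b$, both $a-x$ and $(t-x)^+/(b-x)$ are nonincreasing in $x$. Their covariance under the weight $(b-x)\,dH$ is nonnegative, so $\lambda_{H,b}(t)\ge0$.

\begin{lemma}\label{price}
Take an equilibrium of any rule in which the price is not constant. Let $A$ be the event that the sender applies and $x\ge p_0$. Let $H=\Pr(x\in\cdot\,,A)$ and $b=\max\supp H$. If $\psi$ is continuous and $u-\psi$ is convex on a set of full $G$-measure, then
\[\E(x-p)^2\ge\Lambda_{H,b}(\psi)+\Pr(A^c)\Var(x|A^c).\]
Moreover, $\E[x|A^c]\le p_0$ whenever $\Pr(A^c)>0$.
\end{lemma}

The proof rests on an identity. Because $\E[x|p]=p$, for every constant $a$,
\begin{equation}\label{identity}
\E(x-p)^2=\E\bigl[(a-x)(p-x)\bigr].
\end{equation}
Mispricing is therefore \emph{linear} in the sender's expected price, the same object that governs her incentives. The choice of $a$ in \eqref{Lambda} eliminates the slope of that expected price, which her incentives leave undetermined.

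\subsection{Optimal Rules}

A \textbf{withholding rule} consists of a fee, a Borel set $S\subseteq[0,1]$ of eligible results, and a nonincreasing function $\eps$ from the closure of $S$ to $[0,1]$. An applicant's evidence $x$ is rounded down to $y(x)=\sup(S\cap[0,x])$. The certifier publishes $y=y(x)$ with probability $1-\eps(y)$, and otherwise publishes a ``no opinion'' message $m_?$. If $S\cap[0,x]$ is empty, it publishes $\mo$. In the equilibria we construct, rounding occurs only off the path of play.

\begin{theorem}\label{canonical}
For any cost, and any monotone equilibrium of any rule, some withholding rule has a monotone equilibrium with the same evidence $G$ and the same loss.
\end{theorem}

A convex expected price that obeys Bayes' rule crosses the diagonal from above, at some point $\alpha$. It is then a mixture of $x$ and $\alpha$, and convexity makes the weight on $\alpha$ nonincreasing. That weight is the withholding probability.

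For the rest of this subsection, assume posterior-mean costs. Write $c[x,z]=(c(z)-c(x))/(z-x)$ and $c[x,x]=c'(x)$. Choose numbers $0\le\ell\le\alpha\le b\le1$, a mass $n\ge0$, and a measure $H$ on $[\ell,b]$ such that $G=n\delta_\ell+H\in\M(F)$. Set
\begin{equation}\label{eps}
\eps(x)=\kappa\bigl(c[\alpha,b]-c[\alpha,x]\bigr),
\end{equation}
and consider the program
\begin{align}
\text{minimize}\quad&D(G)+\int\eps(x)(x-\alpha)^2\,dH\tag{P}\label{P}\\
\text{subject to}\quad&\int\eps(x)(\alpha-x)\,dH=0,\tag{B}\label{B}\\
&\kappa\bigl(c[\alpha,b]-c'(\ell)\bigr)\le1.\tag{M}\label{Mo}
\end{align}
Here $H$ describes the applicants, $\ell$ is the evidence of those who stay away, and $\alpha$ is the price of $m_?$. Constraint \eqref{B} is Bayes' rule, and \eqref{Mo} makes an applicant's expected price nondecreasing.

\begin{theorem}\label{main}
With posterior-mean costs, \eqref{P} has a solution for every $\kappa>0$, and its value is the least loss over all monotone equilibria of all rules. Any solution is implemented by a withholding rule with eligible set $\supp H$ and withholding probability \eqref{eps}.

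If $\kappa(c'(1)-c'(0))\le1$, no equilibrium of any rule does better: the value of \eqref{P} is $L^*(\kappa)$.
\end{theorem}

Under \eqref{eps}, an applicant's expected price is $\kappa c$ plus an affine function. The rule supplies just enough convexity to cover the cost of learning, and it never withholds the best result. The proof also shows that a flat fee can be chosen to make the sender willing to acquire $G$, although \eqref{P} imposes no such constraint.

When evidence is cheap, the program reduces to a choice of two cutoffs.

\begin{proposition}\label{shape}
Suppose $\kappa\max c''<2/3$. Every solution of \eqref{P} has cutoffs $0<s<t<1$ such that
\begin{enumerate}[noitemsep]
\item states below $s$ are pooled at $\ell=\E[\theta|\theta\le s]$, and the sender stays away;
\item states in $[s,t]$ are learned exactly, and published with probability $1-\eps(\theta)$;
\item states above $t$ are pooled at $b=\E[\theta|\theta\ge t]$, which is always published.
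\end{enumerate}
It is implemented with the strictly positive fee
\[\gamma=s-\ell+\eps(s)(\alpha-s)-\kappa\bigl(c(s)-c(\ell)-c'(\ell)(s-\ell)\bigr).\]
\end{proposition}

Pooling a short tail causes a third-order loss of information and a first-order reduction in mispricing. At the bottom, the fee removes results that withholding would overprice. At the top, pooling lowers the point at which withholding can stop.

\subsection{Transparency and Profit}

Two features of the problem are essential: acquisition is covert, and the rule is chosen for the receiver's benefit. Under \textbf{overt} acquisition, the receiver sees $G$, and his price always lies in the convex hull of its support. The next result extends arguments of \cite{wz} and \cite{lizzeri}, respectively.

\begin{proposition}\label{overt}
For any cost: (i) under overt acquisition, no rule induces any learning; (ii) under covert acquisition, the greatest equilibrium fee revenue is $\mu$, and it is attained only when the sender learns nothing.
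\end{proposition}
\begin{proof}
The expected price is $\mu$, so the sender's payoff is $\mu-\kappa C(G)$ minus fee revenue. Under overt acquisition she secures $\mu$ by choosing $\delta_\mu$ and staying away, which proves (i). Under covert acquisition she secures $0$, so revenue is at most $\mu-\kappa C(G)$. A single grade with fee $\mu$ and $p_0=0$ yields revenue $\mu$.
\end{proof}

\subsection{Uniform Prior, Quadratic Cost Example}

Let $F$ be uniform, $c(x)=(x-1/2)^2$ and $\kappa<1/3$. The optimal withholding probability is linear: $\eps(x)=\kappa(b-x)$. Writing $h=1-t$, the loss from the cutoffs $(s,t)$ is
\[\frac{s^3+h^3}{12}+\kappa\left(\frac1{36}-\frac s9-\frac h{18}+O(s^2+h^2)\right),\]
where the linear terms follow from \eqref{derivative} in the appendix. Up to terms of order $\kappa$, the optimum has $s=2\sqrt\kappa/3$, $h=\sqrt{2\kappa}/3$ and $\gamma=\sqrt\kappa/3$. Therefore
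\[L^*(\kappa)=\frac{\kappa}{36}-\frac{4+\sqrt2}{81}\,\kappa^{3/2}+O(\kappa^2).\]
By comparison, the equilibria of \cite{wz} have at most two prices, so their loss is at least $1/48$ for every fee and every $\kappa>0$.

\section{Approaching Full Revelation}\label{cheap}

We return to general costs. Call a withholding rule \textbf{free} if $\gamma=0$ and every result is eligible.

\begin{theorem}\label{universal}
Fix any prior and any cost, and consider the free withholding rule with $\eps(x)=\sqrt\kappa\,(1-x)$. For all small $\kappa$ an equilibrium exists, and every equilibrium has loss at most
\[\inf_{G'\in\M(F)}\bigl\{D(G')+\sqrt\kappa\,C(G')\bigr\}+\frac{\sqrt\kappa}{4}.\]
This bound tends to zero as $\kappa\downarrow0$.
\end{theorem}

These rules converge to free and exact certification, under which the sender learns nothing at any $\kappa>0$. To state the best possible speed of convergence, let
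\[\lambda(t)\coloneqq\lambda_{F,1}(t)=\int_0^t\left(\mu-\frac{\Var(\theta)}{1-\mu}-x\right)(t-x)f(x)\,dx.\]
The covariance argument after \eqref{kernel} shows that $\lambda>0$ on $(0,1)$.

\begin{theorem}\label{rates}
As $\kappa\downarrow0$:
\begin{enumerate}[label=(\roman*)]
\item with posterior-mean costs, $\displaystyle L^*(\kappa)/\kappa\to\int_0^1c''(t)\lambda(t)\,dt$;
\item with the entropy cost, $\displaystyle L^*(\kappa)/\sqrt\kappa\to2\int_0^1\sqrt{f(t)\lambda(t)}\,dt$.
\end{enumerate}
In case (ii), there are free withholding rules, one for each small $\kappa$, such that equilibria exist and every selection of equilibria attains the limit.
\end{theorem}

To see where the square root comes from, suppose the sender's payoff has curvature $\sqrt\kappa\,g(t)$ at $t$. With the entropy cost, she responds with a posterior variance of about $\sqrt\kappa/g(t)$. The loss is then about $\sqrt\kappa\int(f/g+g\lambda)$, which is least at $g=\sqrt{f/\lambda}$. Half of the optimal loss thus comes from information the sender never acquires, and half from information the certifier withholds. Most of the proof is devoted to showing that irregular rules, with gaps, jumps or nonmonotone rewards, cannot do better. For the uniform prior, $\lambda(t)=t^2(1-t)/6$ and $L^*(\kappa)\sim\frac{8}{15\sqrt6}\sqrt\kappa$.

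\section{Discussion}\label{discussion}

The analysis has three implications.
\begin{enumerate}[noitemsep]
\item Coarse evidence is unavoidable under classifications, however cheap learning is.
\item A fee and a decreasing probability of withholding can replace any monotone institution, and withholding alone makes cheap evidence almost as good as free evidence.
\item Some mispricing must remain. Its order depends on the cost of evidence, and its leading constant can be computed from the primitives.
\end{enumerate}

The flat fee matters. Suppose, with posterior-mean costs and $\kappa(c'(1)-c'(0))\le1$, that the certifier could charge $\kappa\bigl(xc(1)+(1-x)c(0)-c(x)\bigr)$ to publish $x$. The sender's interim payoff would be nonnegative and equal to $\kappa c$ plus an affine function, so full revelation would be an equilibrium. In that case $L^*(\kappa)$ is exactly the accuracy lost by prohibiting fees that depend on the findings.

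Some questions remain open. When $\kappa(c'(1)-c'(0))>1$, Theorem \ref{main} covers only monotone equilibria. The exact optimum selects an equilibrium, whereas the guarantees in Section \ref{cheap} that hold across equilibria are asymptotic. Finally, as in \cite{wz}, the certifier verifies the sender's actual posterior mean. A sender who could run several tests and submit only some would pose a different problem.

\appendix

\section{Equilibrium Definition}\label{eqdef}

The space $M$ is standard Borel, and all maps are measurable. An \textbf{equilibrium} of $(\gamma,\sigma)$ consists of $G\in\M(F)$, an application probability for each $x$, and a price function $P\colon M\to[0,1]$. With $p_0=P(\mo)$, $w(x)=\int P\,d\sigma(\cdot|x)$ and $u=\max\{p_0,w-\gamma\}$, we require that
\begin{enumerate}[label=(\arabic*),noitemsep]
\item the sender applies if $w(x)-\gamma>p_0$ and stays away if $w(x)-\gamma<p_0$;
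\item $G$ maximizes $\int u\,dG'-\kappa C(G')$ over $G'\in\M(F)$;
\item $P(m)=\E[x|m]$ almost surely.
\end{enumerate}
Condition (2) implies $C(G)<\infty$. Our lower bounds use only (1)--(3). Under a free withholding rule, the report $y$ can come only from evidence $y$. In statements about every equilibrium of such a rule we require $P(y)=y$ also off the path of play, as \cite{wz} do. All the equilibria of withholding rules that we construct price reports in this way.

\section{Omitted Proofs}\label{proofs}

\subsection{Proposition \ref{three} Proof}
\begin{proof}
Let $H=\Pr(x\in\cdot\,,m\ne\mo)$. On each nondegenerate interval that receives a single grade, $H$ is zero or a point mass. Otherwise the sender could collapse that part of $H$ to its mean, keep the grade and lower her cost. There are countably many such intervals. Hence any message other than $\mo$ almost surely determines $x$, and $u(x)=x-\gamma$ for $H$-almost every $x$.

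Suppose $\supp H$ has at least three points. Then some $z$ with $u(z)=z-\gamma$ has positive $H$-mass strictly on each side. Take fractions of the two sides whose combined mean is $z$, and collapse them to $z$. This preserves $\int u\,dG$ and strictly lowers the cost, a contradiction. So there are at most two prices besides $p_0$.
\end{proof}

\subsection{Lemma \ref{price} Proof}

A function is convex on a set if it satisfies the chord inequality for every three points of that set. We need two preliminary facts.

\begin{lemma}\label{convex}
In any equilibrium there is a Borel set $S\subseteq\supp G$, of full measure and containing every atom, with the following property. If $x_1<z<x_2$ and $x_1,x_2\in S$, then
\[h(z)\le\frac{x_2-z}{x_2-x_1}h(x_1)+\frac{z-x_1}{x_2-x_1}h(x_2)\]
for $h=u$ and, with posterior-mean costs, for $h=u-\kappa c$. The point $z$ need not be in $S$.
\end{lemma}
\begin{proof}
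In both cases $G$ maximizes $\int h\,dG'$ over $\M(G)$. Let $S$ be the set of $x\in\supp G$ at which the $G$-average of $u$ over $[x-1/k,x+1/k]$ tends to $u(x)$. The Lebesgue differentiation theorem for Borel measures gives $G(S)=1$. Let $G_i$ be $G$ conditioned on $[x_i-1/k,x_i+1/k]$. For large $k$, choose $q$ so that $\tilde G=qG_1+(1-q)G_2$ has mean $z$. For small $\tau>0$ we have $G+\tau(\delta_z-\tilde G)\in\M(G)$, so $h(z)\le\int h\,d\tilde G$. Let $k\to\infty$.
\end{proof}

\begin{lemma}\label{cheb}
Let $H\ne0$, $b=\max\supp H$, and let $a$ be as in \eqref{Lambda}. Suppose $w$ is bounded and $\psi$ is continuous. If $w\le b$ and $w-\psi$ is convex on a set of full $H$-measure, then $\int(a-x)(w(x)-x)\,dH\ge\Lambda_{H,b}(\psi)$.
\end{lemma}
\begin{proof}
Both sides vanish if $H$ has no mass below $b$. Otherwise, let $S\subseteq\supp H$ be the set of full measure, with $b$ removed unless it is an atom. The function $\chi(x)=w(x)-x-\psi(x)+\psi(b)$ is bounded and convex on $S$. Let $\chi_b$ be $\chi(b)$ if $b$ is an atom, and the limit of $\chi$ at $b$ along $S$ otherwise. Then $\chi_b\le0$, and $k(x)=(\chi_b-\chi(x))/(b-x)$ is nondecreasing on $S\setminus\{b\}$. The difference between the two sides is
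\[\int(a-x)\chi\,dH=\chi_b\int(a-x)\,dH+\int_{x<b}(x-a)k(x)(b-x)\,dH.\]
The first term is nonnegative because $a$ is at most the mean of $H$. The second is a multiple of the covariance of two nondecreasing functions under $(b-x)\,dH$, so it is nonnegative too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{price}]
The events $A^c$ and $\{m=\mo\}$ both contain all nonapplicants. Among applicants, $A^c$ contains exactly those with $x<p_0$. Hence
\[\E[(x-p_0)\mathbf 1_{A^c}]\le\E[(x-p_0)\mathbf 1_{m=\mo}]=0,\]
and $\bar x\coloneqq\E[x|A^c]\le p_0$. (If $A^c$ is null, omit all terms involving it.) Nonapplicants receive $p_0$, and applicants expect at least $p_0$. Thus, for any $a\ge p_0$,
\begin{align*}
\E[(a-x)(p-x)\mathbf 1_{A^c}]&\ge\E[(a-x)(p_0-x)\mathbf 1_{A^c}]\\
&=\Pr(A^c)\bigl(\Var(x|A^c)+(a-\bar x)(p_0-\bar x)\bigr)\ge\Pr(A^c)\Var(x|A^c).
\end{align*}
If $H$ were zero, \eqref{identity} would give $\E(x-p)^2\ge\Var(x)$, and the price would be constant. So $H\ne0$, and the number $a$ in \eqref{Lambda} satisfies $p_0\le a\le b$.

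Messages other than $\mo$ come from applicants, who have $x\le b$. Therefore $p\le b$ almost surely, and $w=u+\gamma\le b$ holds $H$-almost everywhere. Lemma \ref{cheb} gives $\E[(a-x)(p-x)\mathbf 1_A]\ge\Lambda_{H,b}(\psi)$. Add the two bounds and use \eqref{identity}.
\end{proof}

\subsection{Theorem \ref{canonical} Proof}\label{canproof}
\begin{proof}
If $G=\delta_\mu$, take $S=\{\mu\}$ and $\eps=\gamma=p_0=0$. Otherwise let $\ell<b$ be the endpoints of $\supp G$. Take $S$ from Lemma \ref{convex}, removing $b$ unless it is an atom. On $S$, the function $u+\gamma$ is bounded, convex and nondecreasing. Extend it by limits to the closure of $S$, and linearly across gaps. The result is a convex nondecreasing function $v$ on $[\ell,b]$. It is continuous except possibly at $b$, and at $b$ too unless $b$ is an atom.

\emph{Step 1: accounting.} Let $n_0$ be the probability of staying away. The set $\{u=p_0\}$ is an initial interval. By strict monotonicity of $C$, the restriction of $G$ to it is zero or a point mass. So if $n_0>0$, all nonapplicants have $x=\ell$, and $u(\ell)=p_0\ge\ell$. In that case choose $n_1\in[0,n_0]$ with
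\[n_1(p_0+\gamma-\ell)=n_0(p_0-\ell).\]
If $n_0=0$, set $n_1=0$. Let $H=\Pr(x\in\cdot\,,\text{apply})+n_1\delta_\ell$ and $n=n_0-n_1$. Then $G=n\delta_\ell+H$. Using $\E(p-x)=0$ and \eqref{identity}, we obtain, for every constant $a$,
\begin{equation}\label{account}
\int(v-x)\,dH=0,\qquad\int(a-x)(v-x)\,dH=\E(x-p)^2.
\end{equation}
Prices lie in $[\ell,b]$ almost surely, so $\ell\le v(x)\le b$ for almost every applicant. Together with the continuity of $v$ and the inequality $p_0\ge\ell$ when $n_0>0$, this gives $v(\ell)\ge\ell$ and $v(b)\le b$.

\emph{Step 2: the withholding probability.} Let $\alpha=\inf\{x\in[\ell,b]:v(x)\le x\}$. Then $v(\alpha)=\alpha$, with $v(x)>x$ to the left of $\alpha$ and, by convexity, $v(x)\le x$ to its right. For $x\ne\alpha$ put
\[\eps(x)=1-\frac{v(x)-v(\alpha)}{x-\alpha}.\]
This is nonnegative by the sign pattern, at most one by monotonicity, and nonincreasing by convexity. Choose $\eps(\alpha)$ to preserve these properties. Then $v(x)=x+\eps(x)(\alpha-x)$.

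\emph{Step 3: the equilibrium.} Use the eligible set $S$, price reports at face value, and price $m_?$ at $\alpha$. Let the new fee and null price be $(\gamma',p_0')=(0,0)$ if $n_0=0$, and $(v(\ell)-\ell,\ell)$ otherwise. In both cases $p_0'\le v(\ell)-\gamma'$ and $p_0'\le p_0+\gamma-\gamma'$. Monotonicity of $u$ gives $v(y(x))\le u(x)+\gamma$. The new interim payoff is therefore nondecreasing and at most $u+\gamma-\gamma'$, with equality on $S$. Hence $G$ remains optimal.

Let mass $n$ at $\ell$ stay away and let everyone else apply, which is optimal. By \eqref{account}, $\int\eps(x)(\alpha-x)\,dH=0$, so prices obey Bayes' rule. The new mispricing is $\int\eps(x)(x-\alpha)^2dH=\int(\alpha-x)(v-x)\,dH$, which equals the old.
\end{proof}

\subsection{Theorem \ref{main} Proof}
\begin{proof}
\emph{Step 0: the program.} Write $\beta=c[\alpha,b]$ and
\[d(x)=c(x)-c(b)+\beta(b-x)=(b-x)\bigl(\beta-c[x,b]\bigr).\]
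Then $\eps(x)(\alpha-x)=\kappa d(x)$. The function $d$ is strictly convex and vanishes exactly at $\alpha$ and $b$. If $H$ has mass below $b$, then \eqref{B} says that $\beta$ is the average of $c[x,b]$ under the weight $(b-x)\,dH$, which determines $\alpha\in[\ell,b)$. If not, \eqref{B} holds for every $\alpha$. In either case, under \eqref{B},
\begin{equation}\label{value}
\int\eps(x)(x-\alpha)^2\,dH=\kappa\int(a-x)d(x)\,dH=\kappa\Lambda_{H,b}(c).
\end{equation}
When $H$ has mass below $b$, the partial derivatives of the middle integral in $a$ and $\beta$ vanish. So for a perturbation $J$ of $H$,
\begin{equation}\label{derivative}
\frac{d}{d\tau}\Lambda_{H+\tau J,b}(c)\Big|_{\tau=0}=\int k\,dJ,\qquad\frac{\partial}{\partial b}\Lambda_{H,b}(c)=(c'(b)-\beta)\int(x-a)\,dH,
\end{equation}
where $k(x)\coloneqq(a-x)d(x)$.

The feasible set of \eqref{P} is weakly compact and its objective is continuous. A small two-point spread of $\delta_\mu$, with $\ell=\alpha$ and $b$ at its two points, is feasible and has no mispricing. Thus a solution exists, its value is below $\Var(\theta)$, and it has $H\ne0$.

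\emph{Step 1: the lower bound for monotone equilibria.} We may assume $G\neq\delta_\mu$. Take $\ell,b,n,H,v,S$ from Appendix \ref{canproof}, and let $h=v-\kappa c$. Letting $x_1\to\ell$ and $x_2\to b$ in Lemma \ref{convex}, with constant sequences at atoms, gives
\[u(z)+\gamma-\kappa c(z)\le h(\ell)+h[\ell,b](z-\ell)\qquad\text{for all }z\in(\ell,b).\]
Monotonicity gives $u(z)+\gamma\ge v(\ell)$. Letting $z\downarrow\ell$, we find $h[\ell,b]\ge-\kappa c'(\ell)$. For $x\in S\cup\{\ell\}$, it follows that $h(x)\le h(b)+\kappa c'(\ell)(b-x)$. Since $v(b)\le b$,
\begin{equation}\label{slope}
v(x)-x\le(b-x)\bigl(1-\kappa(c[x,b]-c'(\ell))\bigr).
\end{equation}
If $H$ has mass below $b$, define $\alpha$ by \eqref{B}. Integrating \eqref{slope} and using \eqref{account} yields \eqref{Mo}. Otherwise set $\alpha=\ell$, and \eqref{Mo} follows from \eqref{slope} at $\ell$, since $v(\ell)\ge\ell$. We have a feasible point of \eqref{P}. By \eqref{account}, \eqref{value} and Lemma \ref{cheb} with $\psi=\kappa c$, its objective is at most the equilibrium loss.

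\emph{Step 2: the lower bound for all equilibria.} If $\kappa(c'(1)-c'(0))\le1$, then \eqref{Mo} always holds. An equilibrium with a constant price has loss $\Var(\theta)$. For any other equilibrium, take $A,H,b$ from Lemma \ref{price}. Put $n=\Pr(A^c)$ and $\ell=\E[x|A^c]$, with $\ell=p_0$ if $n=0$. Then $H$ lives on $[\ell,b]$, and $G'=n\delta_\ell+H\in\M(F)$ satisfies $D(G')=D(G)+n\Var(x|A^c)$. By Lemmas \ref{convex} and \ref{price}, the loss is at least $D(G')+\kappa\Lambda_{H,b}(c)$. By Step 0, this is the objective of a feasible point.

\emph{Step 3: a property of solutions.} Fix a solution. Let $\omega=1-\kappa(\beta-c'(\ell))\ge0$ be the slack in \eqref{Mo}, let $x_1=\min\supp H$, and let
\[\Delta(z)=\int(z-\theta)^+dF-\int(z-x)^+dG\ge0.\]
We claim that if $n>0$ and $\omega>0$, then $\Delta(s)=0$ for some $s\in[\ell,x_1]$.

Suppose not. Then $\Delta$ is bounded away from zero on an interval in $(0,1)$ that contains $[\ell,x_1]$ in its interior. Small mean-preserving changes of $G$ within that interval stay in $\M(F)$. We move some mass of $H$ upward and move the atom $n\delta_\ell$ downward to preserve the mean. This strictly lowers $D(G)$. We now choose the move so that \eqref{B} holds and mispricing does not rise.
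\begin{itemize}[noitemsep]
\item If $H$ is concentrated at $b$, move that atom and $b$ together. Mispricing stays zero.
\item If $H$ restricted to $[\ell,b)$ is a single atom, \eqref{B} places it at $\alpha$. Move the atom and $\alpha$ together. Mispricing stays zero.
\item Otherwise $x_1<\min\{a,\alpha\}$, and $k$ is strictly decreasing on $[x_1,\min\{a,\alpha\}]$. Pick $z$ slightly above $x_1$, move a small fraction of the mass on $[x_1,z)$ to $z$, and adjust $\alpha$ to satisfy \eqref{B}. By \eqref{derivative}, mispricing falls.
\end{itemize}
For a small move \eqref{Mo} remains slack. This contradicts optimality and proves the claim.

\emph{Step 4: implementation.} On $[\ell,b]$, the function $\eps$ is decreasing, and $0\le\eps\le\kappa(\beta-c'(\ell))\le1$. Make $\supp H$ eligible, price reports at face value, and price $m_?$ at $\alpha$. Define $v(x)=x+\kappa d(x)$ on $[0,1]$. This is the expected price of an applicant with eligible evidence. The function $v-\kappa c$ is affine. By \eqref{Mo}, $v$ is nondecreasing on $[\ell,1]$, so $v(y(x))\le v(x)$. Also $v(x)\ge x$ on $[0,\ell]$.

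If $n=0$, set $\gamma=p_0=0$. Then $u\le v$, with equality on $\supp G$, so $G$ is optimal.

If $n>0$, set $p_0=\ell$ and
\[v_0(x)=\ell+\kappa\bigl(c(x)-c(\ell)-c'(\ell)(x-\ell)\bigr)\ge\ell.\]
Take $s$ from Step 3 if $\omega>0$, and $s=\ell$ if $\omega=0$. The function $v-v_0$ is affine with slope $\omega$. Set
\begin{equation}\label{fee}
\gamma=v(s)-v_0(s)=\kappa d(\ell)+\omega(s-\ell)\ge0.
\end{equation}
Then
\[u(x)\le\max\{v_0(x),v(x)-\gamma\}=v_0(x)+\omega(x-s)^+.\]
Equality holds at $\ell$, where staying away attains the bound, and on $\supp H$, where applying does. After subtracting $\kappa c$, the right side is an affine function plus $\omega(x-s)^+$. Since $\omega\Delta(s)=0$, the distribution $G$ maximizes its integral over $\M(F)$. So $G$ is optimal.

In both cases let $H$ apply and $n\delta_\ell$ stay away. Bayes' rule holds by \eqref{B}, the payoff $u$ is nondecreasing, and the loss is the value of \eqref{P}.
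\end{proof}

\subsection{Proposition \ref{shape} Proof}
\begin{proof}
The hypothesis makes \eqref{Mo} slack everywhere. Any three-point distribution in $\M(F)$ is feasible without mispricing: put $\ell,\alpha,b$ at its three points and let the lowest stay away. Since $F$ is atomless, any distribution with fewer points can be refined to such a distribution. So at a solution, $G$ has at least three support points. In particular $H$ has mass in $(\ell,b)$, which gives $a,\alpha\in(\ell,b)$ and $k(\ell)>0$.

Define $s$ and $t$ by $\E[\theta|\theta\le s]=\ell$ and $\E[\theta|\theta\ge t]=b$, with $s=0$ if $\ell=0$ and $t=1$ if $b=1$. There is a most informative $G^*\in\M(F)$ supported on $[\ell,b]$.
\begin{itemize}[noitemsep]
\item If $s\ge t$, it is the distribution on $\{\ell,b\}$ with mean $\mu$. This is feasible because it is a contraction of the binary partition at $t$.
\item If $s<t$, it pools $[0,s]$, reveals $[s,t]$ and pools $[t,1]$. Indeed, its integrated cdf equals that of $F$ on $[s,t]$, and is affine on $[\ell,s]$ and $[t,b]$. Any competitor's integrated cdf is convex, takes the same values at $\ell$ and $b$, and lies below that of $F$.
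\end{itemize}
Comparing the right derivatives of the integrated cdfs at $\ell$ gives $n^*\coloneqq G^*(\{\ell\})\ge G(\{\ell\})\ge n$.

Move $(n,H)$ linearly toward $(n^*,G^*-n^*\delta_\ell)$, adjusting $\alpha$. By \eqref{derivative}, the objective changes at the rate
\[\int j\,d(G^*-G)-\kappa k(\ell)(n^*-n),\qquad j(x)\coloneqq-x^2+\kappa k(x).\]
Now $j''=-2+\kappa\bigl((a-x)c''+2(\beta-c')\bigr)\le-2+3\kappa\max c''<0$. The rate is therefore negative unless $G=G^*$ and $n=n^*$. So both equalities hold, and $s<t$ because $G$ has at least three support points.

If $s=0$, pooling $[0,s']$ and letting it stay away raises $D$ by $O(s'^3)$. By \eqref{derivative}, it lowers mispricing by $\kappa f(0)k(0)s'+o(s')$, a contradiction. If $t=1$, pool $[1-h,1]$. This raises $D$ by $O(h^3)$, changes the moments of $H$ that enter $\Lambda$ by $O(h^2)$, and lowers $b$ by $h/2+o(h)$. The derivative in $b$ in \eqref{derivative} is strictly positive, so this too is an improvement. Finally, \eqref{fee} with this $s$ gives the stated fee, which is positive because $d(\ell)>0$.
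\end{proof}

\subsection{Theorem \ref{universal} Proof}

\begin{lemma}\label{free}
Consider a free withholding rule with $\eps\in C^1$ and $\eps>0$ on $[0,1)$. If $\kappa$ and $\max(\eps+|\eps'|)$ are small enough, depending only on $F$ and $C$, then in every equilibrium the sender applies almost surely. With $\alpha=P(m_?)$,
\begin{equation}\label{fixed}
G\in\argmax_{G'\in\M(F)}\left\{\int\eps(x)(\alpha-x)\,dG'-\kappa C(G')\right\},\qquad\int\eps(x)(\alpha-x)\,dG=0.
\end{equation}
Conversely, every pair $(G,\alpha)$ satisfying \eqref{fixed} is part of an equilibrium.
\end{lemma}
\begin{proof}
The expected price $w(x)=x+\eps(x)(\alpha-x)$ is increasing, so every equilibrium is monotone. Suppose the sender stays away with positive probability. As in Appendix \ref{canproof}, nonapplicants have $x=\ell=\min\supp G$. Applicants never receive $\mo$, so $p_0=\ell$.

If $G\ne\delta_\mu$, there is a positive mass of applicants in $(\ell,1)$, since no element of $\M(F)$ has an atom at $1$. Then $\alpha>\ell$, so $w(\ell)>p_0$, a contradiction. If $G=\delta_\mu$, the sender's payoff is $\mu$. Let $G'$ reveal whether $\theta>\mu$. Deviating to it yields at least $\mu+\int(x-\mu-\max\eps)^+dG'-\kappa C(G')$, which exceeds $\mu$ when $\eps$ and $\kappa$ are small.

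So the sender applies almost surely. Then $u\ge w$, with equality $G$-almost everywhere, and optimality and Bayes' rule give \eqref{fixed}. For the converse, set $p_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
With $\eps(x)=\sqrt\kappa(1-x)$, the first condition in \eqref{fixed} says that $G$ minimizes $D+\sqrt\kappa\,C$, whatever $\alpha$ is. A minimizer exists by lower semicontinuity, and the second condition then determines $\alpha$. That value minimizes $\int(1-x)(x-\alpha)^2dG$, so mispricing is at most $\sqrt\kappa\Var(x)\le\sqrt\kappa/4$. This proves the bound. It tends to zero because finite partitions have finite cost and make $D$ arbitrarily small.
\end{proof}

\subsection{Theorem \ref{rates} Proof}

Consider any sequence of equilibria, of any rules, whose loss tends to zero. With $A,H,b$ as in Lemma \ref{price}, we claim that
\begin{equation}\label{limit}
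b\to1\qquad\text{and}\qquad\lambda_{H,b}\to\lambda\text{ uniformly on }[0,1].
\end{equation}
Indeed, $\E(\theta-x)^2\to0$, and Lemma \ref{price} with $\psi=0$ gives $\Pr(A^c)\Var(x|A^c)\to0$. Hence $\E[(\theta-\E[x|A^c])^2\mathbf 1_{A^c}]\to0$. As $f$ is bounded, $\Pr(A^c)\to0$. So $H\to F$ weakly and $b\to1$. The functions $\lambda_{H,b}$ converge pointwise and are uniformly Lipschitz, which proves \eqref{limit}.

\begin{proof}[Proof of (i)]
For small $\kappa$, the point $n=\ell=0$, $b=1$, $H=F$ is feasible in \eqref{P}. So $L^*(\kappa)\le\kappa\int c''\lambda$. The matching lower bound follows from Lemma \ref{price} with $\psi=\kappa c$, together with \eqref{kernel} and \eqref{limit}.
\end{proof}

For (ii), we first describe the best response to an arbitrary measurable payoff. The exponential form is familiar from rational inattention \citep{mm} and from martingale Schr\"odinger bridges \citep{nw}. We derive it directly, since no regularity of $u$ or $G$ is available. Write $\KL$ for relative entropy.

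\begin{lemma}\label{gibbs}
Let $u\colon[0,1]\to[0,1]$ be measurable. Let $(\theta,x)$ maximize $\E u(x)-\kappa I(\theta;x)$ subject to $\theta\sim F$ and $\E[\theta|x]=x$, and let $G$ be the law of $x$. There are smooth convex functions $\Phi,\xi$ on $(0,1)$, with $\int|\xi|\,dF\le1+2\kappa$, such that $u=\Phi$ holds $G$-almost everywhere and
\[r(\theta,x)=\exp\left\{\frac{\Phi(x)+\Phi'(x)(\theta-x)-\xi(\theta)}{\kappa}\right\}\]
is the density of $(\theta,x)$ with respect to $F\otimes G$. Moreover, $\int r\,dF=1$ for every $x\in(0,1)$, and $\int r\,dG=1$ for every $\theta\in(0,1)$.
\end{lemma}
\begin{proof}
Let $V\le1$ be the maximum. Divide $[0,1]$ into $N$ equal cells, and let $\theta_N$ be the mean of $\theta$ on its cell. The posteriors $\pi$ whose density with respect to $F$ is constant on cells form a simplex, with $F$ in its relative interior. On that simplex, the function $u(\int\theta\,d\pi)-\kappa\KL(\pi\|F)$ is bounded. Its concave envelope at $F$ is at most $V$, since every finite splitting of $F$ is an experiment. A supporting hyperplane gives a step function $\xi_N$ with $\int\xi_N\,dF\le V$ and
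\begin{equation}\label{support}
u\left(\int\theta\,d\pi\right)\le\int\xi_N\,d\pi+\kappa\KL(\pi\|F)\quad\text{on the simplex}.
\end{equation}

Taking $d\pi\propto e^{-\xi_N/\kappa}dF$ and using $u\ge0$ gives $\int e^{-\xi_N/\kappa}dF\le1$. So the negative parts of the $\xi_N$ are uniformly integrable, and $\int|\xi_N|\,dF\le1+2\kappa$.

Fix $x\in(0,1)$. For large $N$, there is a number $z_N$ such that $d\pi\propto e^{(z_N\theta_N-\xi_N)/\kappa}dF$ has mean $x$. For this $\pi$, \eqref{support} reads
\begin{equation}\label{expbound}
\int\exp\left\{\frac{u(x)+z_N(\theta_N-x)-\xi_N}{\kappa}\right\}dF\le1.
\end{equation}
Jensen's inequality on the sets $\{\theta\ge(1+x)/2\}$ and $\{\theta\le x/2\}$, together with the $L^1$ bound, shows that $z_N$ is bounded. We may therefore replace $\theta_N$ by $\theta$ in \eqref{expbound}, at the cost of replacing $1$ by $1+o(1)$.

By \cite{komlos}, a sequence bounded in $L^1$ has a subsequence whose Ces\`aro means converge almost everywhere. Let $\xi$ be such a limit for $(\xi_N)$; it does not depend on $x$. Fatou's lemma and uniform integrability of the negative parts give $\int\xi\,dF\le V$ and $\int|\xi|\,dF\le1+2\kappa$. By convexity of the exponential, the modified \eqref{expbound} passes to the Ces\`aro means of $(z_N,\xi_N)$. Taking a limit point $z$ of the averaged $z_N$ and applying Fatou's lemma again gives
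\[u(x)\le zx-K(z),\qquad K(z)\coloneqq\kappa\log\int e^{(z\theta-\xi)/\kappa}dF.\]

The function $K$ is finite and smooth, $K''>0$, and $K'$ maps $\mathbb R$ onto $(0,1)$. Its convex conjugate $\Phi$ is smooth on $(0,1)$ and satisfies $u\le\Phi$ there. Since $\Phi(x)-x\Phi'(x)=-K(\Phi'(x))$, we have $\int r\,dF=1$.

Let $\pi_x$ be the posterior in the optimal experiment. Its mean $x$ lies in $(0,1)$ almost surely, and
\[\kappa\KL(\pi_x\|F)=\kappa\KL\bigl(\pi_x\|r(\cdot,x)F\bigr)+\Phi(x)-\int\xi\,d\pi_x.\]
Therefore
\[V=\int\xi\,dF-\E[\Phi(x)-u(x)]-\kappa\,\E\KL\bigl(\pi_x\|r(\cdot,x)F\bigr).\]
Since $\int\xi\,dF\le V$, both nonnegative terms vanish. So $u=\Phi$ almost everywhere, and $r$ is the joint density. The marginal condition now says that, for almost every $\theta$,
\[\xi(\theta)=\kappa\log\int e^{(\Phi(x)+\Phi'(x)(\theta-x))/\kappa}\,dG(x).\]
The right side is the logarithm of a Laplace transform. It is finite almost everywhere on $(0,1)$, and hence finite, convex and smooth on all of $(0,1)$. Take it as the version of $\xi$.
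\end{proof}

\begin{proof}[Proof of (ii): lower bound]
Take any sequence of equilibria with $\kappa\downarrow0$. We may assume that the loss tends to zero. Apply Lemma \ref{gibbs} to the joint law that attains $C(G)$. Fix a smooth $\rho\ge0$ with compact support in $(0,1)$ and $\rho^2<\lambda$ on that support.

\emph{Step 1: curvature requires mispricing.} Choose a continuous $\chi\colon(0,1)\to[0,1]$ with compact support that equals one on $\supp\rho$. Let $\psi\in C^2[0,1]$ satisfy $\psi''=\chi\Phi''$. Then $\Phi-\psi$ is convex. By Lemma \ref{price}, \eqref{kernel} and \eqref{limit}, for small $\kappa$,
\begin{equation}\label{step1}
\E(x-p)^2\ge\int_0^b\chi\Phi''\lambda_{H,b}\ge\int\rho^2\Phi''.
\end{equation}

\emph{Step 2: $\xi$ is close to $\Phi$.} Tangent lines lie below $\Phi$, so $\int r\,dG=1$ gives $\xi\le\Phi$. Restricting $\int r\,dF=1$ to $|\theta-x|\le\kappa$ and applying Jensen's inequality gives
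\[\Phi(x)\le\frac1{2\kappa}\int_{x-\kappa}^{x+\kappa}\xi(\theta)\,d\theta+\kappa\log\frac1{2\kappa\min f}.\]
Convex functions that are bounded in $L^1$ are uniformly Lipschitz on compact subsets of $(0,1)$. So $\Phi-\xi=O(\kappa\log(1/\kappa))$ uniformly on $\supp\rho$. Integrating by parts twice,
\begin{equation}\label{step2}
\int\rho^2\xi''=\int\rho^2\Phi''+o(\sqrt\kappa).
\end{equation}

\emph{Step 3: accuracy requires curvature.} Let $\hat x(\theta)=\int x\,r(\theta,x)\,dG=\E[x|\theta]$. Differentiating the exponential family gives
\[\kappa\hat x'(\theta)=\Cov(x,\Phi'(x)|\theta)\ge0,\qquad\kappa\xi''(\theta)=\Var(\Phi'(x)|\theta).\]
By Cauchy--Schwarz, $\kappa\hat x'(\theta)^2\le\Var(x|\theta)\,\xi''(\theta)$. Hence
\[2\sqrt\kappa\int\rho\sqrt f\,\hat x'\le\int\Var(x|\theta)f(\theta)\,d\theta+\int\rho^2\xi''\le D(G)+\E(x-p)^2+o(\sqrt\kappa).\]
The last inequality uses $\E\Var(x|\theta)\le\E(x-\theta)^2$, \eqref{step1} and \eqref{step2}.

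The functions $\hat x$ are nondecreasing and converge to the identity in $L^2$, hence pointwise on $(0,1)$. So $\int\rho\sqrt f\,\hat x'\to\int\rho\sqrt f$. The lower limit of the loss divided by $\sqrt\kappa$ is therefore at least $2\int\rho\sqrt f$. Let $\rho$ approach $\sqrt\lambda$.
\end{proof}

The upper bound uses a small-noise estimate of the kind found in rate-distortion theory \citep{lz}.

\begin{lemma}\label{noise}
As $\tau\downarrow0$, let $\psi_\tau\in C^2[0,1]$ satisfy $\psi_\tau''\to g$ uniformly, where $g$ is continuous and strictly positive. If $G_\tau$ maximizes $\int\psi_\tau\,dG-\tau C(G)$ for the entropy cost, then $\limsup D(G_\tau)/\tau\le\int f/g$.
\end{lemma}
\begin{proof}
Let $B(\theta,x)=\psi_\tau(\theta)-\psi_\tau(x)-\psi_\tau'(x)(\theta-x)$. For small $\tau$, it lies between two fixed positive multiples of $(\theta-x)^2$. The sender's joint law minimizes
\[Q=\E B(\theta,x)/\tau+I(\theta;x)\]
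among laws with $\theta\sim F$ and $\E[\theta|x]=x$. The second constraint can be dropped, because replacing $x$ by $\E[\theta|x]$ weakly lowers both terms.

Let $h_F=-\int f\log f$. Consider the channel under which $x$ given $\theta$ has density proportional to $f(x)e^{-B/\tau}$. Its mutual information is at most its average relative entropy to $F$. So the minimum satisfies
\[Q\le-\int f(\theta)\log\left(\int_0^1f(x)e^{-B/\tau}dx\right)d\theta=h_F-\frac12\int f\log\frac{2\pi\tau}{g}+o(1).\]
The equality uses Laplace's approximation at interior $\theta$ and bounded convergence; the inner integral lies between two positive multiples of $\sqrt\tau$. In particular $\tau Q\to0$, so $D(G_\tau)\to0$.

Now fix $0<2\zeta<\min g$. Uniformly in $x$,
\[Z(x)\coloneqq\int_0^1e^{-(B-\zeta(\theta-x)^2)/\tau}d\theta\le(1+o(1))\sqrt{\frac{2\pi\tau}{g(x)-2\zeta}}.\]
The relative entropy of the posterior to the density $e^{-(B-\zeta(\theta-x)^2)/\tau}/Z(x)$ is nonnegative. This gives $Q\ge h_F+\zeta D(G_\tau)/\tau-\E\log Z(x)$. Combining the two bounds on $Q$, and using $G_\tau\to F$,
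\[\limsup\frac{D(G_\tau)}{\tau}\le\frac1{2\zeta}\int f\log\frac{g}{g-2\zeta}.\]
Let $\zeta\downarrow0$.
\end{proof}

\begin{proof}[Proof of (ii): upper bound in every equilibrium]
Fix a smooth $g>0$ on $[0,1]$, and let $\psi''=g$. Choose $\alpha_0\in(0,1)$ so that $\psi[\alpha_0,1]$ is the average of $\psi[x,1]$ under $(1-x)\,dF$. Define
\[\hat\eps(x)=\psi[\alpha_0,1]-\psi[\alpha_0,x],\qquad d_\alpha(x)=\hat\eps(x)(\alpha-x).\]
The function $\hat\eps$ is smooth, decreasing and positive on $[0,1)$. As in Step 0 of the proof of Theorem \ref{main},
\[d_{\alpha_0}''=g,\qquad\int d_{\alpha_0}\,dF=0,\qquad\int\hat\eps(x)(x-\alpha_0)^2\,dF=\int g\lambda.\]
Let $\tau=\sqrt\kappa$, and use the free rule $\eps=\tau\hat\eps$. By Lemma \ref{free}, for small $\tau$ its equilibria are the pairs $(G,\alpha)$ such that $G$ maximizes $\int d_\alpha\,dG-\tau C(G)$ and $\int d_\alpha\,dG=0$.

\emph{Existence.} Mutual information is convex in the channel, so $C$ is convex. The set of maximizers is thus nonempty, convex and compact, and it has a closed graph in $\alpha$. Its image under the continuous map $G\mapsto\int x\hat\eps\,dG/\int\hat\eps\,dG$ is a closed interval. Kakutani's theorem gives a fixed point $\alpha\in[0,1]$.

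\emph{The price of $m_?$.} In any equilibrium, convexity gives
\[\int d_{\alpha_0}\,dG\le\int d_{\alpha_0}\,dF=0=\int d_\alpha\,dG,\]
so $\alpha\ge\alpha_0$. For any $G'\in\M(F)$ with finite support, optimality gives $\int d_\alpha\,dG'\le\tau C(G')$. Hence $\limsup\alpha\le\int x\hat\eps\,dG'/\int\hat\eps\,dG'$. Letting $G'\to F$ shows that $\alpha\to\alpha_0$ along every selection of equilibria.

\emph{The loss.} It follows that $d_\alpha''=g+(\alpha-\alpha_0)\hat\eps''\to g$ uniformly. By Lemma \ref{noise}, $D(G)\le\tau\int f/g+o(\tau)$, so $G\to F$. Mispricing is then
\[\tau\int\hat\eps(x)(x-\alpha)^2\,dG=\tau\int g\lambda+o(\tau).\]
The loss is thus at most $\sqrt\kappa\int(f/g+g\lambda)+o(\sqrt\kappa)$. As this holds along every selection, it holds uniformly over equilibria.

For $\zeta>0$, the choice $g=\sqrt{f/(\lambda+\zeta)}$ gives $f/g+g\lambda\le2\sqrt{f(\lambda+\zeta)}$. Approximating such functions uniformly by smooth ones yields a sequence $g_j$ with $\int(f/g_j+g_j\lambda)\to2\int\sqrt{f\lambda}$. Letting $j$ grow sufficiently slowly as $\kappa\downarrow0$ gives the required rules.
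\end{proof}

\end{document}
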